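\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{natbib}
\usepackage{setspace}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{Search and Rescue by Counting Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract} \noindent
We consider Lidbetter's search and rescue game, in which a Searcher tries to recover $k$ hidden targets before she is captured, and its generalization to $\mathbf z$-indexable reward functions. We give a short counting proof of the solution. An indexable reward is a weighted count of the sets of ``traps'' that the Searcher has avoided, and once it is written this way, the expected payoffs of both players' strategies collapse to the same sum. The proof uses no interchange argument and no auxiliary game, and it gives the value of the game for every $k$. We also use traps to obtain the solution for one target on a tree in a single induction.
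\end{abstract}

\section{Introduction}

A rescue team looking for survivors runs a risk at every site it enters, so its chance of success depends on the order in which it visits them. \cite{L20} modeled this as a zero-sum game in which a {\em Hider} places $k$ targets among $n$ locations and a {\em Searcher} orders the locations. His main theorem (Theorem~2 of that paper) solves a larger class of games, those with a {\em $\mathbf z$-indexable} reward function. In the solution, both players draw a set $A$ of $k$ locations with probability proportional to $\prod_{i\in A}z_i$. The Hider puts the targets in his set, and the Searcher inspects hers first and then continues at random.

The original proof has three stages. An interchange calculation, resting on an identity for elementary symmetric polynomials, shows that all searches do equally well against the Hider's strategy. A restricted game is then shown to have a symmetric payoff matrix. Finally, a lemma on symmetric games from \cite{L13} transfers the conclusion from one player to the other.

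We replace these stages by one count. Suppose traps are laid in advance at a random set $D$ of locations. In the search and rescue game, the probability of $D$ is proportional to $\prod_{i\in D}z_i$, which has the same form as the probability of $A$. So for disjoint $A$ and $D$, the probability of the pair depends only on the union $U=A\cup D$. For any search, exactly one way of splitting $U$ into $k$ targets and $|U|-k$ traps puts all the targets first, and therefore all searches are equally good. The same grouping of terms evaluates the Searcher's strategy.

Section~\ref{sec:prelim} gives the definitions. In Section~\ref{sec:gen} we show, in a few lines, that every indexable function can be described by traps if signed weights are allowed, and we then carry out the count. This proves the main theorem in full. Section~\ref{sec:tree}, which is independent of that proof, treats the other solution in \cite{L20}, for one target on a tree. There one induction takes the place of five lemmas. No earlier result is assumed in either section.

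The closest earlier argument is for the additive search game of \cite{L13}, as presented in the review by \cite{L25}. He evaluates the Hider's strategy there by a direct summation, which is our count for the Hider in the case of exactly one trap. The Searcher's strategy is still handled through the symmetry of the payoffs. The expansion of a set function in Lemma~\ref{lem:traps} is the standard M\"obius expansion \citep{Rota}; the point of the lemma is that indexability fixes the form of its coefficients.

Other related work goes in different directions. Describing capture by Bernoulli variables attached to the locations is the starting point of \cite{BF23}, who study one target, with partial orders and correlations. \cite{HL23} and \cite{YLB26} generalize the game with one target, using a polymatroid that appears in the scheduling work of \cite{Agnetis}. \cite{LX22} study the game on a cycle.

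We have not found the trap representation of indexable functions, or the resulting proof, in the literature. The same goes for the value of the search and rescue game for general $k$, which \cite{L20} and \cite{LX22} state in closed form only for $k=1$.

\section{Preliminaries} \label{sec:prelim}

Let $S=\{1,\ldots,n\}$ be the set of locations, let $1\le k\le n$, and let $f:2^S\to\mathbb R$ be a reward function. In the game $\Gamma_f$, the Hider picks a member $H$ of the family $S^{(k)}$ of $k$-element subsets of $S$. The Searcher picks a {\em search} $\sigma$, that is, an ordering of $S$. The payoff $P(H,\sigma)$ is the value of $f$ on the shortest initial segment of $\sigma$ containing $H$. The Searcher maximizes and the Hider minimizes. We also write $P$ for the expected payoff of mixed strategies.

The {\em search and rescue game} is the case $f(A)=\pi(A)\equiv\prod_{i\in A}p_i$, where $p_i\in(0,1)$. If each location $i$ independently holds a trap with probability $1-p_i$, then the payoff is the probability that every target comes strictly before every trap.

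We abbreviate $A\cup\{i\}$ to $A\cup i$, and put $f_A(i)=f(A\cup i)-f(A)$.

\begin{definition} Let $z_1,\ldots,z_n>0$. A positive, strictly decreasing set function $f$ is {\em $\mathbf z$-indexable} if
\begin{align}
\frac{f_{A\cup j}(i)}{z_i}=\frac{f_{A\cup i}(j)}{z_j}\quad\text{for all $A\subseteq S$ and all distinct } i,j\notin A. \label{eq:index}
\end{align}
\end{definition}

This is the definition of \cite{L20}, with the ratio rearranged. We will use only~(\ref{eq:index}), and neither positivity nor monotonicity of $f$. Write
\[
z^A=\prod_{i\in A}z_i \qquad\text{and}\qquad T_k=\sum_{A\in S^{(k)}}z^A .
\]
For $A\in S^{(k)}$, the Searcher strategy $s_A$ begins with the elements of $A$ and continues with a uniformly random ordering of $S\setminus A$.

\section{Indexable Games as Games with Traps} \label{sec:gen}

We first express $f(A)$ as a sum over the sets $D$ of traps that miss $A$.

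\begin{lemma} \label{lem:traps}
If $f$ satisfies~(\ref{eq:index}), then there are real numbers $w_0,\ldots,w_n$ such that
\begin{align}
f(A)=\sum_{D\subseteq S\setminus A}w_{|D|}\,z^D\quad\text{for all }A\subseteq S. \label{eq:traps}
\end{align}
\end{lemma}
\begin{proof}
Define numbers $w(X)$, by recursion on $|X|$, through the equations $f(S\setminus X)=\sum_{D\subseteq X}w(D)z^D$. If $S$ is the disjoint union of $A$, $X$, $\{i\}$ and $\{j\}$, then subtracting the equation for $X$ from the one for $X\cup i$ gives
\[
-\frac{f_{A\cup j}(i)}{z_i}=\sum_{D\subseteq X}w(D\cup i)\,z^D .
\]
By~(\ref{eq:index}), this sum is unchanged when $i$ is replaced by $j$. Induction on $|X|$ now gives $w(X\cup i)=w(X\cup j)$ whenever $i,j\notin X$. Since replacing one element of a set never changes $w$, the number $w(D)$ depends only on $|D|$.
\end{proof}

\subsection{Examples of Trap Weights} \label{sec:ex}

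In the motivating examples, (\ref{eq:traps}) can be seen without the lemma. For the search and rescue game, take $z_i=(1-p_i)/p_i$. The set of traps equals $D$ with probability $\pi(S)z^D$, so~(\ref{eq:traps}) holds with $w_d=\pi(S)$ for every $d$.

The additive game of \cite{L13} has search costs $c_i>0$ and reward $f(A)=\sum_{i\notin A}c_i$. Here~(\ref{eq:traps}) holds with $z_i=c_i$, $w_1=1$ and all other $w_d=0$. Thus the first game has independent traps, and the second, up to scale, has exactly one trap.

\subsection{Solution by Counting}

We can now prove Theorem~2 of \cite{L20}, together with a formula for the value.

\begin{theorem} \label{thm:main}
Let $f$ be $\mathbf z$-indexable. Let $q$ be the Hider strategy that picks $A\in S^{(k)}$ with probability $q_A=z^A/T_k$, and let $s$ be the Searcher strategy that plays $s_A$ with probability $q_A$. Then for every search $\sigma$ and every $H\in S^{(k)}$,
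\begin{align}
P(q,\sigma)=P(H,s)=V\equiv\frac{1}{T_k}\sum_{U\subseteq S,\ |U|\ge k}w_{|U|-k}\,z^U. \label{eq:value}
\end{align}
Hence $q$ and $s$ are optimal in $\Gamma_f$, and its value is $V$.
\end{theorem}
\begin{proof}
Write $H\prec D$ if every element of $H$ is searched strictly before every element of $D$. This holds exactly when the shortest initial segment containing $H$ misses $D$. So by~(\ref{eq:traps}),
\begin{align*}
T_k\,P(q,\sigma)&=\sum_{A,D}w_{|D|}\,z^Az^D\cdot\mathbf 1(A\prec D\text{ under }\sigma),\\
T_k\,P(H,s)&=\sum_{A,D}w_{|D|}\,z^Az^D\cdot\Pr(H\prec D\text{ under }s_A),
\end{align*}
where $A\in S^{(k)}$ and $D\subseteq S$. In both sums, only disjoint pairs $A,D$ contribute. (In the second, $A$ fills the first $k$ positions, so no element of $A$ can follow all of $H$.)

Group these pairs by their union $U$. If $|U|=k+d$, then every splitting of $U$ into $A$ and $D$ has the same weight $w_dz^U$. It remains to check that, in each sum, the final factors add up to $1$ over the splittings of $U$.

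In the first sum, exactly one splitting has $A\prec D$: the one in which $A$ consists of the $k$ earliest elements of $U$.

In the second sum, let $m=|H\setminus U|$, so that $|U\setminus H|=m+d$. The event $H\prec D$ requires $D\subseteq U\setminus H$, which leaves $\binom{m+d}{d}$ splittings. For each of them $H\setminus A=H\setminus U$, and the event is that these $m$ locations precede the $d$ locations of $D$ in a uniformly random order. This has probability $1/\binom{m+d}{d}$, so the total is again $1$.
\end{proof}

For the additive game, (\ref{eq:value}) reads $V=T_{k+1}/T_k$, in agreement with \cite{L25}. For the search and rescue game we obtain Theorem~3 of \cite{L20}, with the value now given for all~$k$.

\begin{theorem} \label{thm:rescue}
In the search and rescue game, the strategies $q$ and $s$ with $z_i=(1-p_i)/p_i$ are optimal, and the value is
\[
V=\frac{\Pr(\text{there are at least $k$ traps})}{T_k}.
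\]
In particular, $V=(1-\pi(S))/T_1$ when $k=1$.
\end{theorem}
\begin{proof}
By Subsection~\ref{sec:ex}, the term of~(\ref{eq:value}) indexed by $U$ is $\pi(S)z^U$, the probability that the set of traps is $U$.
\end{proof}

For example, take $k=2$ and $(p_1,p_2,p_3)=(1/2,1/3,1/4)$, so that $\mathbf z=(1,2,3)$ and $T_2=11$. There are at least two traps with probability $17/24$, so $V=17/264$. Evaluating the search $1,2,3$ against $q$ directly gives $(2/11)(1/6)+(9/11)(1/24)=17/264$ as well.

\section{Traps on a Tree} \label{sec:tree}

We turn to the search and rescue game with $k=1$ on the vertices of a tree $G$ with root $O$. A search must now be {\em expanding}, in the sense of \cite{AL13}: it starts at $O$, and every other vertex comes after its parent. A {\em leaf} is a vertex with no children. We allow $p_v\in(0,1]$, with $p_v<1$ at the leaves.

Against any search, the payoff at a vertex is at least the payoff at a leaf below it, so the Hider need only use leaves. As in \cite{L20}, we may therefore assume that no vertex has more than two children. Indeed, a larger family can be split by inserting internal vertices with $p_v=1$, which changes neither the available orderings of the original vertices nor their payoffs.

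The {\em branches} $G_1$ and $G_2$ are the subtrees rooted at the children of $O$. If there is only one child, we take $G_2$ to be empty. The following strategies are those of \cite{L20}.

\begin{definition} If $G$ is a single vertex, let $V_G=p_O$, and let $h_G$ and $s_G$ be the only strategies available. Otherwise write $\pi_i=\pi(G_i)$ and $V_i=V_{G_i}$, with $\pi_2=V_2=1$ if $G_2$ is empty, and put
\[
\lambda=\left(\frac{1-\pi_1}{V_1}+\frac{1-\pi_2}{V_2}\right)^{-1},\qquad V_G=p_O\lambda(1-\pi_1\pi_2)=\lambda\,(p_O-\pi(G)).
\]
The Hider strategy $h_G$ picks $G_i$ with probability $\lambda(1-\pi_i)/V_i$ and then follows $h_{G_i}$. The Searcher strategy $s_G$ searches $O$ and then the two branches in turn, using $s_{G_1}$ and $s_{G_2}$ independently. It takes $G_i$ first with probability $r_i$, where
\[
r_1=\lambda\left(\frac1{V_1}-\frac{\pi_2}{V_2}\right),\qquad r_2=\lambda\left(\frac1{V_2}-\frac{\pi_1}{V_1}\right).
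\]
\end{definition}

Note that $r_1+r_2=1$; non-negativity will come out of the proof.

The original proof bounds the payoff of $h_G$ by rearranging a best response into a depth-first search. We instead compare the chance of a rescue with the chance of meeting a trap, for every {\em partial search}, meaning every initial segment of a search. The ratio of these chances is the index used in \cite{L20}. Bounding it at all stopping points, one branch at a time, is an idea familiar from the theory of the Gittins index; see \cite{Weber}. The calculation for the Searcher is Lidbetter's.

\begin{theorem} \label{thm:tree}
The strategies $h_G$ and $s_G$ are optimal on $G$, and the value is $V_G$.
\end{theorem}
\begin{proof}
For a partial search $\alpha$, let $R_G(\alpha)$ be the probability that $\alpha$ reaches a target hidden according to $h_G$ strictly before any trap. Let $\pi(\alpha)$ be the probability that $\alpha$ contains no trap. We show by induction on the size of $G$ that
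\begin{enumerate}
\item[(i)] $s_G$ is a mixed strategy, and $P(v,s_G)=V_G$ for every leaf $v$;
\item[(ii)] $(1-\pi(G))\,R_G(\alpha)\le V_G\,(1-\pi(\alpha))$ for every partial search $\alpha$.
\end{enumerate}
This suffices, since for a complete search $\sigma$, (ii) says that $P(h_G,\sigma)\le V_G$. Both claims are immediate for a single vertex, so suppose $G$ is larger.

By (i) for the branches, $V_i$ is an average of payoffs in $[\pi_i,1]$, or equals $\pi_i=1$ if $G_i$ is empty. Hence $\pi_i\le V_i\le1$, which gives $r_1,r_2\ge0$. For a leaf $v$ of $G_1$,
\[
P(v,s_G)=p_O(r_1+r_2\pi_2)V_1=p_O\lambda(1-\pi_1\pi_2)=V_G,
\]
and likewise for $G_2$. This proves (i).

For (ii), we may suppose that $\alpha$ is non-empty. Fix a non-empty branch $G_i$, and condition on the traps outside $G_i$. Stop $\alpha$ at the first of these traps that it meets, if any, and keep only the vertices in $G_i$. The result is a partial search $\alpha_i$ of $G_i$. By independence and the induction hypothesis, the conditional probability of a rescue in $G_i$ is
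\[
\frac{\lambda(1-\pi_i)}{V_i}\,R_{G_i}(\alpha_i)\le\lambda\,(1-\pi(\alpha_i)).
\]
Here $1-\pi(\alpha_i)$ is the conditional probability that $\alpha$ contains a trap and the first one lies in $G_i$. Averaging, and summing over the branches, we get
\[
R_G(\alpha)\le\lambda\Pr(\text{$\alpha$ contains a trap, but $O$ does not})=\lambda\,(p_O-\pi(\alpha)).
\]
Since $V_G=\lambda(p_O-\pi(G))$, it follows that
\[
V_G(1-\pi(\alpha))-(1-\pi(G))R_G(\alpha)\ \ge\ \lambda\,(1-p_O)\,(\pi(\alpha)-\pi(G))\ \ge\ 0,
\]
which is (ii).
\end{proof}

This is Theorem~4 of \cite{L20}. We have used the value given by that paper's recursive definition of $V_G$. The expression $\lambda(1-\pi(G))$ in the statement of the theorem in the arXiv version agrees with it when $p_O=1$.

\section{Conclusion}

The product strategies solve an indexable game because targets and traps carry the same weights $z_i$, so that the weight of a configuration depends only on the set of locations they occupy together. This one observation gives both optimal strategies and the value. On a tree, conditioning on the traps removes the need to identify best responses. It would be interesting to know whether the two arguments can be combined to handle several targets on a tree, a problem raised in \cite{L20}.

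\end{document}
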